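\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\def\wt{{\mathrm{wt}}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bE{{\mathbb E}}
\def\eps{\varepsilon}

\title{Tree lattices and random rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greene, Issa, and McCoy proved that in a positive definite tree lattice, a vertex with longest dual is irreducible, and so settled a conjecture of Neumann and Zagier.
We give a short proof of their theorem.
It rounds a vector into the lattice at random and averages the inequality $N \le N^2$ for integers $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a positive definite lattice.
Call $x \in L \setminus \{0\}$ {\em irreducible} if the conditions $x=y+z$ and $y \cdot z \ge 0$, for $y,z \in L$, force $y=0$ or $z=0$.

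Let $T$ be a finite tree whose vertices $v \in V$ carry integer weights $\wt(v)$.
Its {\em tree lattice} $L(T)$ has basis $V$, with $v \cdot v = \wt(v)$, and with distinct vertices pairing to $-1$ if they are adjacent and to $0$ otherwise.
This note gives a simpler proof of the following result of Greene, Issa, and McCoy.

\begin{thm}[{\cite[Theorem 1.1]{GIM}}]
\label{thm:main}
If $L(T)$ is positive definite, then some vertex of $T$ is irreducible in $L(T)$.
\end{thm}

\noindent
We prove it in their sharper form, which names the vertex.
Let $\{v^*\}$ be the basis of $L(T) \otimes \bR$ dual to $V$.

\begin{thm}[{\cite[Theorem 1.2]{GIM}}]
\label{thm:longest}
If $L(T)$ is positive definite, then every vertex $r$ that maximizes $|r^*|$ is irreducible in $L(T)$.
\end{thm}

A nonzero element $x$ of the standard lattice $\bZ^n$ satisfies $e \cdot (x-e) \ge 0$ for some unit vector $e \in \bZ^n$, so it can be irreducible only if $x=e$.
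This yields the statement that Neumann and Zagier conjectured in \cite{NZ}.

\begin{cor}[\cite{GIM}]
If $L(T)$ is isometric to $\bZ^n$, then some vertex of $T$ has weight one.
\end{cor}

The conjecture arose from comparing two obstructions to a Seifert fibered homology sphere bounding a homology ball, one due to Donaldson and the other to Fintushel and Stern.
Issa and McCoy treated the star-shaped trees that occur in that setting \cite{IM}.
Greene and McCoy then proved Theorem~\ref{thm:main} when exactly one vertex has weight less than its degree; see \cite[Problem 6]{FP}.

For general trees, the only earlier proof we know is the one in \cite{GIM}.
Its main step is an irreducibility theorem in the {\em dual} lattices of the branches at $r$ \cite[Lemma 3.1]{GIM}.
That step is an induction over subtrees, which carries a strengthened length estimate together with its cases of equality, and it rests on two preliminary lemmas about dual vectors.
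We replace it by a single computation of a second moment.
No subtree lattices appear, there is no inductive estimate, and no cases of equality have to be tracked.
A small case shows the idea.

\begin{example}
Let $T$ have a central vertex $r$ of weight $1$ and three leaves of weights $2$, $3$, and $7$.
For $y \in L(T)$, let $y_r$ be its coefficient on $r$, and put $N_v = -y \cdot v$.
Completing squares gives
\[
|y|^2 - y \cdot r = \frac{y_r^2-y_r}{42} + \sum_{v \ne r} \frac{N_v^2-N_v}{\wt(v)}.
\]
Since $y_r$ and the $N_v$ are integers, every term on the right is nonnegative, so $y \cdot (r-y) \le 0$.
In a deeper tree one can still complete squares, but the analogues of the $N_v$ need not be integers.
Random rounding supplies integers to use in their place.
\end{example}

\subsection*{AI Methodology}
The argument and the text were produced by an AI system, Claude, with \cite{GIM} as the starting point.
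The proof uses no computer calculation and assumes none of the cited results.

\subsection*{Acknowledgements}
The choice of $r$, and the observation that $r^*$ then has its largest coefficient at $r$, come from \cite{GIM}.
So does the plan of first showing that one summand of $r$ has zero coefficient on $r$.
The inequality in Lemma~\ref{lem:key} below is implicit in the proof of \cite[Lemma 3.2]{GIM}; what is new here is how it is proved and that it suffices without an equality case.
Lemma~\ref{lem:squares} is the usual diagonalization of a plumbing tree; see \cite{EN} or \cite[\S 3.1]{Mauricio}.
Our random vector applies the unbiased rounding of Raghavan and Thompson \cite{RT} within Babai's nearest plane procedure \cite{Babai}, which Klein randomized with a different distribution \cite{Klein}.
Averaging $N \le N^2$ is the classical way to show that $\ell_1$-metrics are hypermetric \cite{DL}.

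\section{Preparation}

From now on $L = L(T)$ is positive definite and $r$ is a vertex that maximizes $|r^*|$.
Root $T$ at $r$, and let $p(v)$ be the parent of a vertex $v \ne r$.
The coefficient of $x \in L \otimes \bR$ on a vertex $v$ is $x_v = x \cdot v^*$.

\begin{lem}
\label{lem:squares}
There are numbers $d_v > 0$, $v \in V$, such that for all $x,y \in L \otimes \bR$,
\begin{equation}
\label{eq:squares}
x \cdot y = d_r x_r y_r + \sum_{v \ne r} d_v \, \ell_v(x) \, \ell_v(y),
\qquad \text{where} \quad
\ell_v(x) = x_v - \frac{x_{p(v)}}{d_v}.
\end{equation}
\end{lem}

\begin{proof}
We complete squares from the leaves inward, allowing real weights.
Take a leaf $v \ne r$ and let $d_v > 0$ be its weight.
The terms of $|x|^2$ that involve $x_v$ are
\[
d_v x_v^2 - 2 x_v x_{p(v)} = d_v \, \ell_v(x)^2 - x_{p(v)}^2/d_v.
\]
So $|x|^2 - d_v \ell_v(x)^2$ is the quadratic form of $T-v$ with the weight of $p(v)$ lowered by $1/d_v$.
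This form is positive definite, because $x_v$ can always be chosen to make $\ell_v(x)=0$.
Repeat until only $r$ remains, and let $d_r$ be its final weight.
This proves \eqref{eq:squares} for $x=y$, and polarization gives the general case.
\end{proof}

\begin{lem}
\label{lem:h}
Define $h \in L \otimes \bR$ by $h_r = 1$ and $h_v = h_{p(v)}/d_v$ for $v \ne r$.
Then $h_v < 1$ for all $v \ne r$.
\end{lem}

\begin{proof}
Every $\ell_v(h)$ vanishes, so $h = d_r r^*$ by \eqref{eq:squares}.
For $v \ne r$, the vectors $r^*$ and $v^*$ are linearly independent and $|v^*| \le |r^*|$.
By Cauchy--Schwarz, $h_v = d_r \, r^* \cdot v^* < d_r \, r^* \cdot r^* = h_r = 1$.
\end{proof}

\section{Proof of the main theorem}

To {\em randomly round} a real number $s \ge 0$ with fractional part $f$, replace it by $\lfloor s \rfloor + 1$ with probability $f$ and by $\lfloor s \rfloor$ otherwise.
The result is a nonnegative integer.
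The rounding error has mean $0$ and mean square $f(1-f) \le s$.

\begin{lem}
\label{lem:key}
If $r = y+z$ with $y,z \in L$, then $y \cdot z \le d_r y_r z_r$.
\end{lem}

\begin{proof}
Fix $\eps > 0$.
We choose a random vector $X \in L \otimes \bR$ one coordinate at a time, in a fixed order with parents before children.
Set $X_r = \eps$.
For $v \ne r$, obtain $X_v$ by randomly rounding $X_{p(v)}/d_v$, using a fresh coin.
Only finitely many outcomes are possible.

The rounding error at $v$ is exactly $\ell_v(X)$, and it has mean $0$ conditional on all earlier choices.
Hence errors at distinct vertices are uncorrelated.
Also $\bE[X_v] = \bE[X_{p(v)}]/d_v$, so $\bE[X] = \eps h$.
By Lemma~\ref{lem:h},
\begin{equation}
\label{eq:variance}
\bE\big[\ell_v(X)^2\big] \le \frac{\bE[X_{p(v)}]}{d_v} = \frac{\eps \, h_{p(v)}}{d_v} \le \frac{\eps}{d_v}.
\end{equation}

The vector $\eps r - X$ has integer coordinates, so $N = y \cdot (\eps r - X)$ is an integer.
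By \eqref{eq:squares},
\[
N = \eps m - \sum_{v \ne r} d_v \, \ell_v(y) \, \ell_v(X),
\qquad \text{where} \quad m = y \cdot r - d_r y_r.
\]
Take expectations in $N \le N^2$.
The cross terms vanish, and \eqref{eq:variance} gives
\[
\eps m \le \eps^2 m^2 + \eps \sum_{v \ne r} d_v \, \ell_v(y)^2
= \eps^2 m^2 + \eps \big( |y|^2 - d_r y_r^2 \big).
\]
Divide by $\eps$ and let $\eps \to 0$ to get $m \le |y|^2 - d_r y_r^2$.
This rearranges to $y \cdot (r-y) \le d_r y_r (1-y_r)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:longest}]
Suppose that $r = y+z$ with $y,z \in L$ and $y \cdot z \ge 0$.
The integers $y_r$ and $z_r$ have sum $1$, and their product is nonnegative by Lemma~\ref{lem:key}.
So one of them is zero, say $y_r = 0$.
Each neighbor $v$ of $r$ then has $\ell_v(y) = y_v$.
Summing over these neighbors, and using \eqref{eq:squares} and $y \cdot (r-y) \ge 0$, we find
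\[
\sum_{v \sim r} d_v y_v^2 \;\le\; |y|^2 \;\le\; y \cdot r \;=\; -\sum_{v \sim r} y_v \;\le\; \sum_{v \sim r} y_v^2.
\]
By Lemma~\ref{lem:h}, $d_v = 1/h_v > 1$ for every neighbor $v$ of $r$.
Hence all these $y_v$ vanish, and the same chain gives $|y|^2 = 0$.
Thus $y = 0$, and $r$ is irreducible.
\end{proof}

\begin{thebibliography}{ASWW26}

\bibitem[ASWW26]{FP}
M.~Abouzaid, N.~Srivastava, R.~Ward, and L.~Williams, \emph{First Proof Second Batch}, arXiv:2606.18119 (2026).

\bibitem[Bab86]{Babai}
L.~Babai, \emph{On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica \textbf{6} (1986), 1--13.

\bibitem[DL97]{DL}
M.~Deza and M.~Laurent, \emph{Geometry of cuts and metrics}, Algorithms and Combinatorics, vol.~15, Springer, 1997.

\bibitem[EN85]{EN}
D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Annals of Mathematics Studies, vol.~110, Princeton University Press, 1985.

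\bibitem[GIM26]{GIM}
J.~E. Greene, A.~Issa, and D.~McCoy, \emph{Tree lattices and the Neumann-Zagier conjecture}, arXiv:2610.27095 (2026).

\bibitem[IM20]{IM}
A.~Issa and D.~McCoy, \emph{On Seifert fibered spaces bounding definite manifolds}, Pacific J. Math. \textbf{304} (2020), 463--480.

\bibitem[Kle00]{Klein}
P.~Klein, \emph{Finding the closest lattice vector when it's unusually close}, Proceedings of the Eleventh Annual ACM-SIAM Symposium on Discrete Algorithms, 2000, pp.~937--941.

\bibitem[Mau13]{Mauricio}
M.~Mauricio, \emph{On lattice cohomology and left-orderability}, arXiv:1308.1890 (2013).

\bibitem[NZ85]{NZ}
W.~Neumann and D.~Zagier, \emph{A note on an invariant of Fintushel and Stern}, Geometry and topology (College Park, Md., 1983/84), Lecture Notes in Math., vol.~1167, Springer, 1985, pp.~241--244.

\bibitem[RT87]{RT}
P.~Raghavan and C.~D. Thompson, \emph{Randomized rounding: a technique for provably good algorithms and algorithmic proofs}, Combinatorica \textbf{7} (1987), 365--374.

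\end{thebibliography}

\end{document}
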